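\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\del}{\backslash}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ardila, Rinc\'on, and Williams,
conjectured by da Silva in 1987, that positively oriented matroids are
realizable over $\QQ$. The proof builds a realizing matrix one column at a time
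from basis exchange and the three-term Pl\"ucker relation, and it uses no theory
of positroids.
\end{abstract}

\title[Realizing positively oriented matroids]{Positively oriented matroids can be realized one column at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{matroid} records which maximal minors of a matrix vanish, and an
\emph{oriented matroid} records their signs as well. In both cases the axioms
admit many examples that come from no matrix. The obvious way to look for a
realization is to choose the columns one after another. In general this fails,
because the early choices may leave no room for a later column.

The subject of this paper is a class for which it never fails. An oriented
matroid on an ordered set is \emph{positively oriented} if, up to reorientation,
each of its bases has positive sign when listed in increasing order. This class
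goes back to the thesis of da Silva, who made the following prediction.

\begin{conjecture}[da Silva, 1987 \cite{daS}]\label{conj}
If an oriented matroid is positively oriented, then it is realizable.
\end{conjecture}

The matroids of real matrices with nonnegative maximal minors are Postnikov's
\emph{positroids} \cite{Pos}. Ardila, Rinc\'on, and Williams \cite{ARW17}
settled Conjecture \ref{conj} in the following form, and combined it with
\cite{Wil} to show that the positive MacPhersonian is a closed ball.

\begin{maintheorem}
A positively oriented matroid has a realization over $\QQ$, and its underlying
matroid is a positroid.
\end{maintheorem}

Their proof reduces to connected matroids by means of non-crossing partitions,
and then shows that the facets of the matroid polytope are given by cyclic
intervals. Realizability follows from a description of positroid polytopes
\cite{ARW16}, which rests on Oh's theorem \cite{Oh} and on Postnikov's
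parametrization of positroid cells. Speyer and Williams \cite{SW} gave a second
proof. They deduce the theorem from the equality of the positive Dressian and the
positive tropical Grassmannian, which they establish using a network
parametrization of the positive Grassmannian. That equality was found
independently by Arkani-Hamed, Lam, and Spradlin \cite{ALS}, and there is an
extension to flag matroids of consecutive ranks \cite{BEW}.

In both proofs the realizing matrix is supplied by the structure theory of the
positive Grassmannian. We construct it directly, by proving a stronger statement
that is better suited to induction: if the last element $n$ is not a coloop, then
\emph{every} realization of the deletion of $n$ extends to the whole matroid.
Contracting the first element and using induction gives the new column up to a
multiple of the first column. We choose that multiple so that one particular
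minor has the right sign. The three-term Pl\"ucker relation then forces all the
remaining minors to have the right sign too.

The ingredients have a history. Adding a multiple of one column to a cyclically
adjacent one is the operation behind Whitney's reduction theorem \cite{Whi} and
bridge decompositions \cite{Lam, ALS}. The principle that a few extremal minors
control all the others appears in work of Gasca and Pe\~na \cite{GP} for totally
positive matrices, and of Talaska \cite{Tal} and Launois and Lenagan \cite{LL}
for totally nonnegative cells. Closest to our argument is the work of Boretsky
\cite{Bor}, who finds extremal Pl\"ucker coordinates of a nonnegative flag by
basis exchanges, and recovers the others from three-term relations. These
treatments of cells begin with a description of the cells by diagrams or
networks. Our contribution is to use the principle to prove that a realization
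exists, so that no such description is needed.

The paper is organized as follows. Section \ref{sec:matroids} fixes notation for
matroids and positroids. Section \ref{sec:POMs} extracts from the chirotope
axioms the one property of positively oriented matroids that we use. Section
\ref{sec:theorem} contains the construction and the proof of the theorem.

\section{Matroids and positroids}
\label{sec:matroids}

We need only the first notions of matroid theory, which can be found in
\cite{Oxl}. Ground sets are finite and totally ordered, and we identify them with
$[n]=\{1,\dots,n\}$ when convenient. Juxtaposition denotes disjoint union, so
that $Sij=S\cup\{i,j\}$ and $1J=\{1\}\cup J$.

\begin{definition}
A \emph{matroid} $M$ of rank $d$ on $[n]$ is a nonempty family of $d$-subsets of
$[n]$, its \emph{bases}, obeying the \emph{exchange axiom}: for bases $B,B'$ and
$b\in B-B'$, some $c\in B'-B$ makes $(B-b)\cup c$ a basis. For a $d$-subset $B$,
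we put $\beta(B)=1$ if $B$ is a basis and $\beta(B)=0$ otherwise.
\end{definition}

Subsets of bases are \emph{independent}. All maximal independent subsets of a set
$X$ have the same size, the \emph{rank} of $X$. A \emph{loop} is an element lying
in no basis, and a \emph{coloop} is one lying in all of them. If $e$ is not a
coloop, the bases of the \emph{deletion} $M\del e$ are the bases of $M$ that
avoid $e$, and its independent sets are those of $M$ that avoid $e$. If $e$ is
not a loop, the bases of the \emph{contraction} $M/e$ are the sets $B$ for which
$Be$ is a basis of $M$.

Let $A$ be a $d\times n$ matrix with columns $\a_1,\dots,\a_n$. We write
$\Delta_B=\Delta_B(A)$ for the minor on the columns of a $d$-subset $B$, taken in
increasing order; the empty determinant is $1$. When $A$ has rank $d$, the sets
$B$ with $\Delta_B\neq0$ are the bases of a matroid $M(A)$. The minors satisfy
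the \emph{three-term Pl\"ucker relation}
\begin{equation}\label{eq:P}\tag{P}
\Delta_{Sik}\,\Delta_{Sj\ell}
=\Delta_{Sij}\,\Delta_{Sk\ell}+\Delta_{Si\ell}\,\Delta_{Sjk}
\end{equation}
for every $(d-2)$-subset $S$ and all $i<j<k<\ell$ outside $S$.

\begin{definition}
Let $M$ be a matroid of rank $d$ on $[n]$ and let $A$ be a real $d\times n$
matrix. A $d$-subset $B$ is \emph{correct} if $\sign\Delta_B=\beta(B)$. The
matroid $M$ is a \emph{positroid} if some $A$ makes all $d$-subsets correct. If
such an $A$ has rational entries, we call it a \emph{positive realization} of $M$.
\end{definition}

\section{Positively oriented matroids}
\label{sec:POMs}

As in \cite{ARW17}, we describe oriented matroids by the three-term form of the
chirotope axioms \cite[Theorem 3.6.2]{OM}.

\begin{definition}\label{def:OM}
An \emph{oriented matroid} $\M$ of rank $d$ on $[n]$ is given by an alternating
map $\chi:[n]^d\to\{-1,0,1\}$, taken up to a global sign, with two properties.
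\begin{enumerate}
\item The sets on which $\chi$ is nonzero are the bases of a matroid, the
\emph{underlying matroid} of $\M$.
\item For $i,j,k,\ell\in[n]$ and $\y\in[n]^{d-2}$, the three numbers
\[
\chi(i,j,\y)\chi(k,\ell,\y),\quad
-\chi(i,k,\y)\chi(j,\ell,\y),\quad
\chi(i,\ell,\y)\chi(j,k,\y)
\]
either all vanish or include both $1$ and $-1$.
\end{enumerate}
It is \emph{realizable over $\QQ$} if there are $\a_1,\dots,\a_n\in\QQ^d$ with
$\chi(i_1,\dots,i_d)=\sign\det(\a_{i_1},\dots,\a_{i_d})$ for all $i_1,\dots,i_d$.
\end{definition}

In \cite{ARW17}, property (2) is stated in this form: if the first number is
nonzero, then one of the other two is its negative. Interchanging $j$ with $k$ or
with $\ell$ gives the symmetric form above.

\begin{definition}
To \emph{reorient} $\M$ on $R\subseteq[n]$ is to multiply each value
$\chi(i_1,\dots,i_d)$ by $(-1)^{|R\cap\{i_1,\dots,i_d\}|}$. We call $\M$
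\emph{positively oriented} if, after some reorientation,
$\chi(i_1,\dots,i_d)\geq0$ whenever $i_1<\dots<i_d$.
\end{definition}

For these oriented matroids, property (2) becomes a Boolean version of
\eqref{eq:P}. The sign count below is essentially the one that ends the proof in
\cite{ARW17}.

\begin{lemma}\label{lem:T}
The underlying matroid of a positively oriented matroid of rank $d$ satisfies
\begin{equation}\label{eq:T}\tag{T}
\beta(Sik)\,\beta(Sj\ell)
=\max\bigl\{\beta(Sij)\,\beta(Sk\ell),\ \beta(Si\ell)\,\beta(Sjk)\bigr\}
\end{equation}
for every $(d-2)$-subset $S$ and all $i<j<k<\ell$ outside $S$.
\end{lemma}

\begin{proof}
Reorient so that $\chi$ agrees with $\beta$ on increasing tuples. Let $\y$ list
$S$ in increasing order, and put $s_p=(-1)^{|\{y\in S\,:\,y<p\}|}$. For $p<q$
outside $S$, sorting gives $\chi(p,q,\y)=s_ps_q\,\beta(Spq)$. So, up to the
common factor $s_is_js_ks_\ell$, the three numbers in Definition \ref{def:OM} are
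\[
\beta(Sij)\beta(Sk\ell),\qquad-\beta(Sik)\beta(Sj\ell),\qquad
\beta(Si\ell)\beta(Sjk).
\]
Only the middle one can be negative, and only the outer ones can be positive.
Hence the middle one is nonzero exactly when an outer one is.
\end{proof}

Condition \eqref{eq:T} is vacuous for $d\leq1$. It passes from $M$ to $M\del e$
and $M/e$, since an instance of \eqref{eq:T} for either of them is an instance
for $M$, with the set $S$ or $Se$ respectively.

\section{Every positively oriented matroid is a positroid}
\label{sec:theorem}

We can now prove the theorem of Ardila, Rinc\'on, and Williams.

\begin{theorem}\label{thm:main}
A positively oriented matroid has a realization over $\QQ$, and its underlying
matroid is a positroid.
\end{theorem}

The main step is the following lemma.

\begin{lemma}\label{lem:slide}
Let $M$ be a matroid of rank $d$ on $[n]$ that satisfies \eqref{eq:T} and has a
basis containing $1$ but not $n$. Let $A$ be a rational $d\times n$ matrix for
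which every $d$-subset that contains $1$ or avoids $n$ is correct. Then, for some
$t\in\QQ$, replacing $\a_n$ by $\a_n+t\a_1$ turns $A$ into a positive realization
of $M$.
\end{lemma}

\begin{proof}
The sets not yet known to be correct have the form $Jn$, where $J$ is a
$(d-1)$-subset of $\{2,\dots,n-1\}$. Call the sum of the elements of $J$ its
\emph{weight}. Among these $(d-1)$-subsets, choose $K$ of maximum weight such
that $1K$ is a basis.

Adding $t\a_1$ to $\a_n$ does not affect the minors of sets that contain $1$ or
avoid $n$, and it changes $\Delta_{Kn}$ by $\pm t\Delta_{1K}$. As
$\Delta_{1K}>0$, we can choose $t$ so that $\Delta_{Kn}=\beta(Kn)$. From now on
$A$ denotes the new matrix.

Suppose that some $Jn$ is incorrect, and take such a $J$ of maximum weight. Then
$J\neq K$. We claim that there are $b\in J$ and $c\in\{2,\dots,n-1\}-J$ such
that, with $S=J-b$,
\begin{equation}\label{eq:claim}
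1Sc\text{ is a basis,}\quad\text{and}\quad b<c\ \text{ if $1J$ is a basis.}
\end{equation}

If $1J$ is a basis, let $b$ be the least element in the symmetric difference of
$J$ and $K$. If $b$ were in $K$, the exchange axiom would replace $b$ in $1K$ by
a larger element of $J-K$, against the choice of $K$. So $b\in J$, and the
exchange axiom replaces $b$ in $1J$ by some $c\in K-J$, which is larger than $b$.

If $1J$ is not a basis, note that $\beta(Jn)$ and $\Delta_{Jn}$ are not both
zero, because $Jn$ is incorrect. So $J$ is independent in $M$ or in $M(A)$. Since
$M\del n=M(A)\del n$, it is independent in $M\del n$, and $1J$ has rank $d-1$
there. Extend the independent set $\{1\}$ to a maximal independent subset $1S$ of
$1J$, and then to a basis $1Sc$ of $M\del n$. Then $S=J-b$ for some $b\in J$, and
$c\notin J$. This proves the claim.

We now apply \eqref{eq:P} and \eqref{eq:T} to $S$ and the four elements
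$1,b,c,n$. The sets $1Sb$, $1Sc$, $1Sn$, and $Sbc$ are correct by hypothesis. In
particular $\Delta_{1Sc}>0$.

\smallskip
\noindent\emph{Case $b<c$.} The set $Scn$ is also correct, since $Sc$ has larger
weight than $J=Sb$. Thus the four minors on the right of
\[
\Delta_{1Sc}\,\Delta_{Sbn}=\Delta_{1Sb}\,\Delta_{Scn}+\Delta_{1Sn}\,\Delta_{Sbc}
\]
are nonnegative, with signs given by $\beta$. Taking signs and using \eqref{eq:T},
\[
\sign\Delta_{Sbn}
=\max\bigl\{\beta(1Sb)\beta(Scn),\ \beta(1Sn)\beta(Sbc)\bigr\}
=\beta(Sbn).
\]

\smallskip
\noindent\emph{Case $c<b$.} By \eqref{eq:claim}, $1Sb=1J$ is not a basis. The
left sides of \eqref{eq:T} and \eqref{eq:P} therefore vanish:
\begin{align*}
0&=\max\bigl\{\beta(1Sc)\beta(Sbn),\ \beta(1Sn)\beta(Sbc)\bigr\},\\
0&=\Delta_{1Sc}\,\Delta_{Sbn}+\Delta_{1Sn}\,\Delta_{Sbc}.
\end{align*}
The first equation gives $\beta(Sbn)=0$ and $\Delta_{1Sn}\Delta_{Sbc}=0$. The
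second then gives $\Delta_{Sbn}=0$.

\smallskip
In both cases $Jn=Sbn$ is correct, a contradiction.
\end{proof}

\begin{proposition}\label{prop:extend}
Let $M$ be a matroid on $[n]$ satisfying \eqref{eq:T}, in which $n$ is not a
coloop. Then any positive realization $A$ of $M\del n$ can be extended, by
appending a column, to a positive realization of $M$.
\end{proposition}

\begin{proof}
We use induction on $n$. Let $d$ be the rank of $M$. For $d=0$ there is nothing
to prove, and for $d=1$ we append the entry $\beta(\{n\})$. Assume $d\geq2$.

If $\a_1=0$, then $1$ is a loop of $M\del n$, and hence of $M$. Every $d$-subset
containing $1$ is then correct whichever column we append, and the induction
hypothesis for $M\del1$ provides a column that makes the others correct.

If $\a_1\neq0$, then some basis of $M$ contains $1$ but not $n$. Left
multiplication by $\mathrm{SL}_d(\QQ)$ preserves maximal minors and can be undone
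at the end, so we may assume that
\[
A=\begin{pmatrix}1&*\\0&A'\end{pmatrix}.
\]
Expanding along the first column shows that $A'$ is a positive realization of
$(M/1)\del n$. As $n$ is not a coloop of $M/1$, induction gives a column $\w$
such that $(A'\ \ \w)$ is a positive realization of $M/1$. For the matrix
\[
\begin{pmatrix}1&*&0\\0&A'&\w\end{pmatrix},
\]
every $d$-subset that contains $1$ or avoids $n$ is correct. Lemma
\ref{lem:slide} turns it into a positive realization of $M$ by changing only the
last column.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show, by induction on $n$, that any matroid $M$ on $[n]$ satisfying
\eqref{eq:T} has a positive realization. This is trivial for $n=0$. If $n$ is not
a coloop, extend a positive realization of $M\del n$ by Proposition
\ref{prop:extend}. If $n$ is a coloop and $A'$ is a positive realization of
$M/n$, then $\left(\begin{smallmatrix}A'&0\\0&1\end{smallmatrix}\right)$ is a
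positive realization of $M$.

Now let $\M$ be positively oriented, and let $R$ be a set whose reorientation
makes $\chi$ agree with $\beta$ on increasing tuples. By Lemma \ref{lem:T} and
the previous paragraph, the underlying matroid has a positive realization $A$, so
it is a positroid. The columns of $A$ realize the reorientation of $\M$ on $R$.
Negating the columns indexed by $R$ gives a realization of $\M$ over $\QQ$.
\end{proof}

\begin{example}
Let $M$ be the rank $3$ whirl on $[6]$, whose non-bases are $123$, $345$, and
$156$. The first five columns of
\[
\begin{pmatrix}
1&0&-1&0&1&z\\
0&1&1&0&-1&y\\
0&0&0&1&1&x
\end{pmatrix}
\]
are a positive realization of $M\del6$. Proposition \ref{prop:extend} fills in
the last column from the bottom up. The rank $1$ matroid $M/1/2$ gives
$x=\beta(126)=1$. For $M/1$ we have $K=\{5\}$, and solving $\Delta_{156}=0$ gives
$y=-1$. For $M$ we have $K=\{4,5\}$, and solving $\Delta_{456}=1$ gives $z=2$.
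The other minors take care of themselves; for instance,
$\Delta_{236}=\Delta_{256}=\Delta_{346}=\Delta_{356}=1$ and $\Delta_{246}=2$.
\end{example}

\begin{remark}
Taking signs in \eqref{eq:P} shows that positroids satisfy \eqref{eq:T}. The
proof above therefore recovers two more known facts: a matroid is a positroid if
and only if it satisfies \eqref{eq:T} (compare \cite[Theorem 3.9]{LPW}), and each
positroid comes from a rational matrix with nonnegative maximal minors \cite{Pos}.
\end{remark}

\end{document}
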